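\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Covariant interpolation]{Covariant interpolation and the equation
$p+q=r\cdot s$ in $\beta\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stone-\v Cech compactification, interpolation sets, uniformly
discrete sets, sums and products of ultrafilters, distributive laws, smallest
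ideal}

\subjclass[2020]{Primary 54D80; Secondary 22A15, 43A46, 54D35}


\begin{abstract}
Using sequences of uniformly discrete sets, we
construct functions that transform in a prescribed way along the orbit closure
of an ultrafilter. We use them to prove that the equation $p+q=r\cdot s$ has no
solution in $\beta\N\setminus\N$, and to determine the finitely generated
commutative rings in which it has a solution in free ultrafilters. We also show
that neither the smallest ideal of $(\beta\N,+)$ nor its closure is semiprime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to show that a point of a semigroup compactification is not a product
is to find a function that distinguishes it from all products. Thin sets are a
natural source of such functions, because values can be prescribed on them at
will. Filali and Galindo \cite[Section 4]{FG}, following the work of Ruppert
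\cite{rup} and Chou \cite{chou} on discrete groups, extend a function $f$ from
a uniformly discrete set $T$ to a thickening $VT$ by the rule
\begin{equation}\label{eq:FG}
f_{T,\psi}(vt)=\psi(v)f(t)\qquad(v\in V,\ t\in T),
\end{equation}
where the profile $\psi$ can be chosen freely. As in Pym's local structure
theorem \cite{pym}, these functions separate the translates of the points of
$\overline T$. When $VT$ is translation-compact, they also vanish at every
product of two points of the remainder.

We consider a problem in which two operations are present. Addition
and multiplication both extend from $\N$ to $\beta\N$, and the remainder
$\N^*=\beta\N\setminus\N$ is a semigroup under each of them. The problem is to
decide whether there are $p,q,r,s\in\N^*$ with
\begin{equation}\label{eq:main}
p+q=r\cdot s.
\end{equation}
It goes back to the work of van Douwen \cite{vD}, who proved that instances of
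the distributive laws in $\N^*$ are topologically rare. Any such instance would
be a solution of \eqref{eq:main}. Hindman \cite{hind} proved that
$p+p\ne p\cdot p$ for every $p\in\N^*$. It is also known that \eqref{eq:main}
fails when each of $r$ and $s$ contains $a\N$ for infinitely many $a$; see
Hindman and Strauss \cite[Chapter 13]{HS} for this result and for a discussion
of the problem. As far as we know, the general case has remained open. We prove
that \eqref{eq:main} has no solution.

No single set can witness this, since there are products in the closure of
$\N^*+\N^*$ (Remark \ref{rem:closure}). Our functions will therefore depend on
the ultrafilters involved.

They are built in Section 3. Let a countable group $\Gamma$ act on a set $X$,
freely at an ultrafilter $w$. We use a rule resembling \eqref{eq:FG} for a whole
sequence of uniformly discrete sets $T_n\in w$, with finite sets $V_n$ that
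exhaust $\Gamma$. If the sets $T_n$ become sparse quickly enough, all these
rules are compatible. As a result, every character $\psi$ of $\Gamma$ is the
profile of a function on the whole orbit closure of $w$. Nested sparse sets are
a familiar tool in Borel combinatorics, see for instance Conley and Miller
\cite{CM}, and the construction is close in spirit to Zelenyuk's local
homomorphisms \cite{zel}.

In Section 4 we take for $\Gamma$ the affine group of a field. Each
multiplicative character $\chi$ then has a companion function, which transforms
like $\chi$ under dilations but is invariant under translations. Comparing the
two, we find that the additive and the multiplicative orbit closures of two
points of $\N^*$ have at most three points in common, and that \eqref{eq:main}
is impossible. The proof applies to every finitely generated integral domain.
We deduce that, in a finitely generated commutative ring, \eqref{eq:main} has a
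solution in free ultrafilters exactly when two infinite ideals have zero
product.

Section 5 deals with a second question on sums, raised by Hindman and Strauss
in \cite{HSprime}: is the smallest ideal of $(\beta\N,+)$, or its closure,
prime or semiprime? To our knowledge this too has remained open. Prescribing
translations along a thin set, we answer all four parts in the negative.

Section 6 collects some examples and indicates what our method leaves undecided.

\section{Preliminaries}

Our notation is that of \cite{HS}. For a set $X$, the points of $\beta X$ are
the ultrafilters on $X$, and $X^*=\beta X\setminus X$ is the set of free ones.
If $A\subseteq X$, then $\overline A=\{p\in\beta X:A\in p\}$, and we identify
this set with $\beta A$. A map $f$ from $X$ into a compact Hausdorff space has
the continuous extension $f^\beta(p)=\lim_{x\to p}f(x)$. In particular, an
action of a group on $X$ extends to an action by homeomorphisms on $\beta X$.
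The circle group is denoted by $\T$, and a \emph{character} of a group is a
homomorphism into $\T$.

Rings are commutative and have an identity. If $R$ is a ring, or if $R=\N$,
the operations on $\beta R$ are given by
\[
p+q=\lim_{b\to p}\lim_{x\to q}(b+x)\qquad\text{and}\qquad
p\cdot q=\lim_{a\to p}\lim_{x\to q}ax.
\]
They are associative and continuous in the left variable. They are continuous
in the right variable when the left one is fixed in $R$. The extension of a
ring homomorphism preserves both operations. The multiplicative group of a
field $F$ is written $F^\times$, and should not be confused with $F^*$.

We need a classical lemma of Frol\'{\i}k, see \cite[Theorem 3.40]{HS}. We recall
its short proof.

\begin{lemma}\label{lem:frolik}
Let $A$ and $B$ be countable subsets of $\beta X$ such that
$A\cap\overline B=\overline A\cap B=\emptyset$. Then
$\overline A\cap\overline B=\emptyset$.
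\end{lemma}

\begin{proof}
We may write $A=\{p_n:n\in\N\}$ and $B=\{q_n:n\in\N\}$. Choose $C_n\in p_n$
belonging to no point of $B$, and $D_n\in q_n$ belonging to no point of $A$.
The sets
\[
\bigcup_n\Big(C_n\setminus\bigcup_{m\le n}D_m\Big)\qquad\text{and}\qquad
\bigcup_n\Big(D_n\setminus\bigcup_{m\le n}C_m\Big)
\]
are disjoint subsets of $X$. Their closures are therefore disjoint, and they
contain $A$ and $B$, respectively.
\end{proof}

\section{Covariant interpolation sequences}

Throughout this section, $\Gamma$ is a countable group with identity $e$ acting
on a set $X$. We fix finite symmetric sets
$e\in V_1\subseteq V_2\subseteq\cdots$ whose union is $\Gamma$.

\begin{definition}
Let $V\subseteq\Gamma$ be finite, let $T,T_1,T_2,\ldots$ be subsets of $X$ and
let $w\in\beta X$. We say that
\begin{enumerate}
\item $T$ is \emph{$V$-uniformly discrete} if the map $(v,t)\mapsto vt$ is
injective on $V\times T$;
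\item $(T_n)$ is a \emph{covariant interpolation sequence} if there is a map
$\gamma\colon X\to\Gamma$ such that
\[
\gamma(vt)=v\gamma(t)\quad\text{for all }n\in\N,\ v\in V_n\text{ and }t\in T_n;
\]
\item $\Gamma$ \emph{acts freely at} $w$ if $\{x\in X:gx\neq x\}\in w$ for
every $g\neq e$.
\end{enumerate}
\end{definition}

Condition (i) is what makes the rule \eqref{eq:FG} unambiguous on $VT$.
Condition (ii) asks for one function that obeys this rule on all the sets
$V_nT_n$, although these may overlap.

\begin{lemma}\label{lem:discrete}
If $\Gamma$ acts freely at $w$ and $V\subseteq\Gamma$ is finite, then some
member of $w$ is $V$-uniformly discrete.
\end{lemma}

\begin{proof}
Let $g\neq e$. Each non-trivial orbit of $\langle g\rangle$ is a cycle or a
copy of $\Z$, so it can be coloured with three colours in such a way that $x$
and $gx$ always differ in colour. One of the three resulting colour classes,
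say $C_g$, belongs to $w$, and $gC_g\cap C_g=\emptyset$.

Let $T\in w$ be the intersection of the sets $C_g$ with
$g\in V^{-1}V\setminus\{e\}$. If $ut=vt'$ with $u,v\in V$ and $t,t'\in T$, then
$v^{-1}ut=t'$. Hence $u=v$, and so $t=t'$.
\end{proof}

Define finite subsets of $\Gamma$ recursively by
\[
L_0=\{e\},\qquad W_n=L_{n-1}V_n,\qquad L_n=W_nW_n^{-1}.
\]
Each $L_n$ is symmetric and contains $L_{n-1}$, and $V_n\subseteq W_n$.

\begin{theorem}\label{thm:interp}
If $T_n$ is $W_n$-uniformly discrete for every $n$, then $(T_n)$ is a covariant
interpolation sequence.
\end{theorem}

\begin{proof}
An \emph{$n$-step} is a triple $(x,g,gx)$ such that $g\in V_n$ and at least one
of $x$ and $gx$ lies in $T_n$. The reverse $(gx,g^{-1},x)$ of an $n$-step is
again an $n$-step. A \emph{path} is a finite sequence of steps
\[
(x_0,g_1,x_1),\ (x_1,g_2,x_2),\ \ldots,\ (x_{k-1},g_k,x_k).
\]
Its \emph{label} is $g_k\cdots g_1$, which carries $x_0$ to $x_k$. It has
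\emph{height at most $n$} if each of its steps is an $m$-step for some
$m\le n$. Empty paths are allowed. They have label $e$ and are the only paths
of height at most $0$.

We claim that \emph{a path of height at most $n$ has its label in $L_n$, and
that this label is $e$ if $x_0=x_k$.} This is clear for $n=0$. Suppose that it
holds for $n-1$.

Consider first a non-empty path of height at most $n$ for which none of
$x_1,\ldots,x_{k-1}$ lies in $T_n$. If we remove its first step when
$x_0\in T_n$, and its last step when $x_k\in T_n$, no $n$-step is left. What
remains has height at most $n-1$. The label $g$ of the path therefore satisfies
the following.
\begin{enumerate}
\item If $x_0\in T_n$ and $x_k\notin T_n$, then $g\in L_{n-1}V_n=W_n$.
\item If $x_0\notin T_n$ and $x_k\in T_n$, then $g\in V_nL_{n-1}=W_n^{-1}$.
\item If $x_0,x_k\in T_n$, then $g=e$.
\end{enumerate}
To see (iii), note that $g\in V_nL_{n-1}V_n$, so $g=v^{-1}u$ with $u,v\in W_n$.
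Then $ux_0=vx_k$, and $u=v$ because $T_n$ is $W_n$-uniformly discrete.

Now take any path of height at most $n$. If it does not meet $T_n$, it has
height at most $n-1$ and the inductive hypothesis applies. Otherwise, cut it at
each of its visits to $T_n$. By (i)--(iii), its label lies in
$W_nW_n^{-1}=L_n$. If the path is closed, a cyclic permutation of its steps
only conjugates the label, so we may suppose that it starts in $T_n$. All the
pieces are then of type (iii), and the label is $e$. This proves the claim.

Every path has finite height, so every closed path has label $e$. Two paths
with the same initial point and the same final point thus have the same label.
Being joined by a path is an equivalence relation on $X$. Choose a base point
in each class, and let $\gamma(x)$ be the label of any path to $x$ from the base
point of its class. If $v\in V_n$ and $t\in T_n$, then $(t,v,vt)$ is a step,
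and hence $\gamma(vt)=v\gamma(t)$.
\end{proof}

\begin{corollary}\label{cor:covariant}
Suppose that $\Gamma$ acts freely at $w\in\beta X$, and let $\psi$ be a
character of $\Gamma$. Then there is a continuous function
$\sigma\colon\beta X\to\T$ such that
\[
\sigma(gz)=\psi(g)\sigma(z)\quad\text{for all }g\in\Gamma\text{ and }
z\in\overline{\Gamma w}.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:discrete} and Theorem \ref{thm:interp}, there is a covariant
interpolation sequence $(T_n)$ of members of $w$. Let $\gamma$ be the
corresponding map and put $\sigma=(\psi\circ\gamma)^\beta$.

If $g\in V_n$, then $\sigma(gt)=\psi(g)\sigma(t)$ for every $t\in T_n$. Letting
$t$ tend to $w$, we obtain $\sigma(gw)=\psi(g)\sigma(w)$ for all $g\in\Gamma$.
It follows that
\[
\sigma(ghw)=\psi(g)\psi(h)\sigma(w)=\psi(g)\sigma(hw)\qquad(g,h\in\Gamma).
\]
The required identity thus holds on $\Gamma w$, and it extends to
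$\overline{\Gamma w}$ by continuity.
\end{proof}

\section{Separating sums from products}

Let $F$ be a countably infinite field, and let $\Gamma$ be the group of the
maps $x\mapsto b+ax$ with $a\in F^\times$ and $b\in F$. An element of $\Gamma$
other than the identity fixes at most one point of $F$. So $\Gamma$ acts freely
at every point of $F^*$.

A character $\chi$ of $F^\times$ defines a character of $\Gamma$, whose value
at the map $x\mapsto b+ax$ is $\chi(a)$. By Corollary \ref{cor:covariant}, for
each $w\in F^*$ there is a continuous function $\sigma\colon\beta F\to\T$ with
\begin{equation}\label{eq:companion}
\sigma(b+a\cdot z)=\chi(a)\sigma(z)
\qquad(a\in F^\times,\ b\in F,\ z\in\overline{\Gamma w}).
\end{equation}
We call $\sigma$ a \emph{companion of $\chi$ at $w$}.

For $q,s\in F^*$ we want to compare the two orbit closures $\overline{F+q}$ and
$\overline{F^\times\cdot s}$. The next two lemmas show that each orbit barely
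meets the closure of the other. The first is related to the theorem of Hindman,
Maleki and Strauss \cite{HMS} that $u+a\cdot p\ne v+b\cdot p$ whenever
$u,v\in\beta\N$, $p\in\N^*$ and $a,b$ are distinct positive integers.

\begin{lemma}\label{lem:dilates}
Let $q,s\in F^*$. There is at most one $a\in F^\times$ such that
$a\cdot s\in\overline{F+q}$.
\end{lemma}

\begin{proof}
Suppose that $a\cdot s$ and $a'\cdot s$ lie in $\overline{F+q}$. Then
$s\in\overline{\Gamma q}$, since this set is $\Gamma$-invariant. Let $\chi$ be
a character of $F^\times$ and let $\sigma$ be a companion of $\chi$ at $q$. By
\eqref{eq:companion}, $\sigma$ is constant on $F+q$, and so on its closure.
Hence
\[
\chi(a)\sigma(s)=\sigma(a\cdot s)=\sigma(a'\cdot s)=\chi(a')\sigma(s).
\]
Thus $\chi(a)=\chi(a')$ for every $\chi$, and $a=a'$.
\end{proof}

By a \emph{local field} we mean a non-discrete locally compact Hausdorff field.
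The fields $\R$ and $\mathbb C$ are included.

\begin{lemma}\label{lem:translates}
Let $F$ be a subfield of a local field $k$, let $q,s\in F^*$, and suppose that
the ultrafilter $q$ converges in $k$ to a point $\hat q$. There is at most one
$b\in F\setminus\{-\hat q\}$ such that
$b+q\in\overline{F^\times\cdot s}$.
\end{lemma}

\begin{proof}
Let $b$ and $b'$ be two such elements. Take a continuous character $\theta$ of
the locally compact Abelian group $k^\times$. Let $\chi$ be its restriction to
$F^\times$, and let $\sigma$ be a companion of $\chi$ at $s$. We put
$\chi(0)=1$, so that $\chi^\beta$ is defined on $\beta F$.

For every $a\in F^\times$ we have
\[
\chi^\beta(a\cdot s)=\chi(a)\chi^\beta(s)\qquad\text{and}\qquad
\sigma(a\cdot s)=\chi(a)\sigma(s).
\]
The continuous function $\chi^\beta/\sigma$ is therefore constant on
$\overline{F^\times\cdot s}$. In particular, it takes the same value at $b+q$
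and at $b'+q$.

On the other hand, $b+q$ lies in $\overline{\Gamma s}$ and
$b'+q=(b'-b)+(b+q)$. So $\sigma(b'+q)=\sigma(b+q)$ by \eqref{eq:companion}. We
conclude that
\[
\chi^\beta(b+q)=\chi^\beta(b'+q).
\]

Since $b+\hat q\neq0$ and $\theta$ is continuous,
$\chi^\beta(b+q)=\lim_{x\to q}\theta(b+x)=\theta(b+\hat q)$. The same holds for
$b'$. Hence $\theta(b+\hat q)=\theta(b'+\hat q)$ for every $\theta$. The
continuous characters separate the points of $k^\times$, and so $b=b'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a countably infinite subfield of a local field $k$. Let
$q,s\in F^*$, and suppose that $q$ converges in $k$. Then
\begin{enumerate}
\item $\overline{F+q}\cap\overline{F^\times\cdot s}$ has at most three points;
\item $p+q\neq r\cdot s$ for all $p,r\in F^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
A_0=\{b\in F:b+q\in\overline{F^\times\cdot s}\}\qquad\text{and}\qquad
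B_0=\{a\in F^\times:a\cdot s\in\overline{F+q}\}.
\]
By Lemmas \ref{lem:dilates} and \ref{lem:translates}, $|A_0|\le2$ and
$|B_0|\le1$. The countable sets
\[
A=(F\setminus A_0)+q\qquad\text{and}\qquad B=(F^\times\setminus B_0)\cdot s
\]
satisfy $A\cap\overline B=\overline A\cap B=\emptyset$. Lemma \ref{lem:frolik}
then gives $\overline A\cap\overline B=\emptyset$.

Now $\overline{F+q}=\overline A\cup(A_0+q)$ and
$\overline{F^\times\cdot s}=\overline B\cup(B_0\cdot s)$. The intersection in
(i) is therefore contained in $(A_0+q)\cup(B_0\cdot s)$, which has at most
three points.

If $p$ and $r$ are free, then $F\setminus A_0\in p$ and
$F^\times\setminus B_0\in r$. Thus $p+q\in\overline A$ and
$r\cdot s\in\overline B$, and (ii) follows.
\end{proof}

The solution of the problem stated in the Introduction is now immediate.

\begin{corollary}\label{cor:N}
The sets $\N^*+\N^*$ and $\N^*\cdot\N^*$ are disjoint. In particular, for all
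$p,q,r\in\N^*$,
\[
r\cdot(p+q)\neq r\cdot p+r\cdot q\qquad\text{and}\qquad
(p+q)\cdot r\neq p\cdot r+q\cdot r.
\]
\end{corollary}

\begin{proof}
Regard $\beta\N$ as a subset of $\beta\Q$. Since $\N$ is contained in the
compact ring $\Z_2$ of $2$-adic integers, every $q\in\N^*$ converges in $\Q_2$.
Theorem \ref{thm:main} therefore applies with $F=\Q$ and $k=\Q_2$. In each of
the two inequalities, the left-hand side lies in $\N^*\cdot\N^*$ and the
right-hand side lies in $\N^*+\N^*$.
\end{proof}

To deal with other rings we need the following standard embedding, for which we
include a proof.

\begin{lemma}\label{lem:embed}
Every finitely generated integral domain $R$ is isomorphic to a relatively
compact subring of a local field.
\end{lemma}

\begin{proof}
If $R$ has characteristic $\ell>0$, then by Noether normalization it is a
finite module over a polynomial ring $R_0=\F_\ell[t_1,\ldots,t_d]$. In this
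case we put $k_0=\F_\ell((t))$.

If $R$ has characteristic zero, we apply Noether normalization to $R\otimes\Q$
and clear denominators. This gives $m\in\N$ such that $R[1/m]$ is a finite
module over a polynomial ring $R_0=\Z[1/m][t_1,\ldots,t_d]$. In this case we
choose a prime $\ell$ not dividing $m$ and put $k_0=\Q_\ell$.

The ring of integers $O$ of $k_0$ is uncountable, so it contains $d$ elements
that are algebraically independent over the prime field. Hence $R_0$ embeds in
$O$. This embedding extends to an embedding of the field of fractions of $R$
into a finite extension $k$ of $k_0$. The image of $R$ is integral over $O$,
and so it lies in the ring of integers of $k$, which is compact.
\end{proof}

\begin{theorem}\label{thm:rings}
For an infinite, finitely generated commutative ring $R$, the following
conditions are equivalent.
\begin{enumerate}
\item The equation $p+q=r\cdot s$ has no solution in $R^*$.
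\item The product of two infinite ideals of $R$ is never zero.
\item $R$ has a finite prime ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii). Suppose that $I$ and $J$ are infinite ideals with
$IJ=0$. For $x\in I$ and $y\in J$ we have $(1+x)+y=(1+x)(1+y)$. Taking
$p\in I^*$ and $q\in J^*$ and passing to iterated limits, we obtain
\[
(1+p)+q=(1+p)\cdot(1+q).
\]
This is a solution in $R^*$.
\medskip

(ii) $\Longrightarrow$ (iii). Since $R$ is Noetherian and a sum of two finite
ideals is finite, $R$ has a largest finite ideal $P$, and $P\neq R$. The
annihilator $A$ of $P$ has finite index in $R$, because $R/A$ embeds in the
endomorphism ring of the finite group $P$.

Suppose that $xy\in P$ with $x,y\notin P$. The ideals $Rx$ and $Ry$ are then
infinite. So is $Ax$, which has finite index in $Rx$. But
$(Ax)(Ry)\subseteq AP=0$, contrary to (ii). Hence $P$ is prime.
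\medskip

(iii) $\Longrightarrow$ (i). Let $P$ be a finite prime ideal. The quotient map
$R\to R/P$ is finite-to-one, so its extension sends free ultrafilters to free
ultrafilters. It also preserves both operations. We may therefore suppose that
$R$ is an integral domain.

By Lemma \ref{lem:embed}, we may regard $R$ as a relatively compact subring of
a local field $k$. Its field of fractions is countable, and every $q\in R^*$
converges in $k$. Theorem \ref{thm:main} now gives (i).
\end{proof}

\section{On sums in the smallest ideal}

Let $K$ denote the smallest ideal of $(\beta\N,+)$. An ideal $I$ is
\emph{prime} if $p+q\in I$ implies that $p\in I$ or $q\in I$. It is
\emph{semiprime} if $p+p\in I$ implies that $p\in I$.

We use two facts from \cite{HS}. First, a compact right topological semigroup
has minimal right ideals, each of its left ideals contains a minimal left
ideal, and the intersection of a minimal left ideal with a minimal right ideal
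is a group \cite[Section 2.2]{HS}. Secondly, $\overline B$ meets $K$ if and only
if $B\subseteq\N$ is piecewise syndetic \cite[Theorem 4.40]{HS}. Piecewise
syndetic sets have positive upper Banach density. As $\overline B$ is open, it
follows that an ultrafilter containing a set of upper Banach density zero does
not belong to $\overline K$.

The construction again prescribes data on a thin set and spreads it over
growing blocks. The thin set is now $\{4^k:k\in\N\}$, and the datum at $4^k$ is
the amount by which the $k$-th block is translated.

\begin{theorem}\label{thm:prime}
There is $p\in\N^*$ that contains a set of upper Banach density zero and
satisfies $p+p\in K$. Consequently, neither $K$ nor $\overline K$ is semiprime,
and neither is prime.
\end{theorem}

\begin{proof}
Let $S$ be the set of positive integers whose digits in base $4$ lie in
$\{0,1\}$, and let $P$ be the set of those whose digits lie in $\{0,1,2\}$. For
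$k\in\N$ put
\[
S_k=S\cap[4^k,2\cdot4^k)\qquad\text{and}\qquad P_k=P\cap[4^k,2\cdot4^k).
\]
Write $k=2^{a(k)-1}j$ with $j$ odd. Then $1\le a(k)\le k$, and the set
$I_a=\{k:a(k)=a\}$ is infinite for every $a\in\N$.
\medskip

\emph{The set $B=\bigcup_k(a(k)+P_k)$ has upper Banach density zero.} The
$k$-th block $a(k)+P_k$ is contained in $[4^k,3\cdot4^k)$. An interval of $4^m$
integers contained in $[4^m,\infty)$ therefore meets at most one block. The set
$P$ occupies only $3^m$ residue classes modulo $4^m$, so such an interval
contains at most $3^m$ points of $B$. The assertion follows by letting
$m\to\infty$.
\medskip

\emph{We next choose the ultrafilters.} Put
\[
H=\bigcap_m\overline{S\cap4^m\N}\qquad\text{and}\qquad
H_a=H\cap\overline{\textstyle\bigcup_{k\in I_a}S_k}\quad(a\in\N).
\]
If $x\in S$, $x<4^m$ and $y\in S_k\cap4^m\N$, then $x+y\in S_k$. This shows
that $H$ is a compact subsemigroup of $\N^*$ and that $H+H_a\subseteq H_a$.
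Moreover, $H_a$ contains every free ultrafilter on $\{4^k:k\in I_a\}$. So each
$H_a$ is a left ideal of $H$.

Fix a minimal right ideal $J$ of $H$ and a point $q\in J$. For each $a$, choose
an idempotent $u_a\in H_a\cap J$. By minimality $u_a+H=J$, and hence
\[
u_a+q=q\qquad\text{for every }a\in\N.
\]
Finally, pick any $w\in K$ and define
\[
v=\lim_{a\to w}(a+u_a)\qquad\text{and}\qquad p=q+v.
\]

\emph{We have $p+p\in K$.} Indeed, by continuity in the left variable,
\[
v+q=\lim_{a\to w}(a+u_a+q)=\lim_{a\to w}(a+q)=w+q\in K.
\]
Since $K$ is an ideal, $p+p=q+(v+q)+v\in K$.
\medskip

\emph{We have $B\in p$.} Let $x\in S$ and $a\in\N$. If $k\in I_a$, $4^k>x$ and
$y\in S_k$, then $x+y\in P_k$, and so $x+a+y\in B$. The set of all such $y$
belongs to the free ultrafilter $u_a$. Hence $x+a+u_a\in\overline B$. Letting
$a$ tend to $w$ gives $x+v\in\overline B$. As $S\in q$, we may then let $x$
tend to $q$, and we obtain $p\in\overline B$.
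\medskip

Thus $p+p\in K\subseteq\overline K$, while $p\notin\overline K$.
\end{proof}

\section{Examples and Remarks}

We first explain why the functions of Section 4 have to depend on the
ultrafilters.

\begin{remark}\label{rem:closure}
Let $p,q,r\in\N^*$. For every $a\in\N$ we have
$a\cdot(p+q)=a\cdot p+a\cdot q\in\N^*+\N^*$. Letting $a$ tend to $r$, we see
that the product $r\cdot(p+q)$ lies in the closure of $\N^*+\N^*$. So no
continuous function on $\beta\N$ can vanish at all sums without vanishing at
this product. In particular, the functions supported on translation-finite
sets, which vanish at all sums by \cite[Section 4]{FG}, are not enough to prove
Corollary \ref{cor:N}.
\end{remark}

\begin{example}
By Theorem \ref{thm:rings}, the equation \eqref{eq:main} has no solution in
free ultrafilters on $\Z$, on the ring of integers of a number field, on
$\Z[x_1,\ldots,x_d]$ or on $\F_\ell[x]$. It has none on $\Z\times\F_2$ either,
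although this ring has zero divisors. It does have solutions on $\Z\times\Z$
and on $\Z[x]/(x^2)$.
\end{example}

\begin{remark}
The ring need not be finitely generated for Theorem \ref{thm:main} to apply. A
proper subring $R$ of $\Q$ omits $1/\ell$ for some prime $\ell$. It is then
contained in $\Z_\ell$, so \eqref{eq:main} has no solution in $R^*$. For $\Q$
itself, the theorem shows that in any solution $q$ must tend to infinity in
$\R$ and in every $\Q_\ell$.
\end{remark}

Convergence in a local field was used only at the end of the proof of Lemma
\ref{lem:translates}, where multiplicative characters had to distinguish the
translates of $q$. We have no substitute for it when $q$ is unbounded in every
completion, and so we are left with the following.

\begin{question}
Does the equation $p+q=r\cdot s$ have a solution in free ultrafilters on $\Q$?
Does it have one on the algebraic closure of a finite field?
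\end{question}

\end{document}
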